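\documentclass[aps,prl,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Onset and Fate of the Interface Instability in a Vibrated Granular Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interfaces between antiphase domains are analyzed in the parametric
Ginzburg-Landau model of a vibrated granular layer. Their existence and
transverse instability, previously obtained numerically, are proved near the
period-doubling line, and the asymptotic neutral curve is corrected. Within the
contour dynamics valid near the onset, every stationary interface with $N$
undulations of any amplitude has at least $2N-2$ growing modes. Neither mass
conservation nor global feedback removes them. In the Swift-Hohenberg limit, the
nonlocal feedback invoked to explain ``decorated'' interfaces also fails to
stabilize them, whatever its range and strength.
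\end{abstract}

\pacs{47.54.-r, 45.70.Qj, 47.20.Ky}
\maketitle

A thin layer of grains on a vertically shaken plate organizes itself into
standing waves at half the driving frequency \cite{jnb,melo}. As the shaking
becomes stronger, stripes or squares are succeeded by hexagons, and then the
layer splits into flat domains which hit the plate on alternate cycles. The
interface between two such domains can be straight, or it can carry a regular
train of stationary undulations, known as decorations \cite{melo,blair}.

Aranson, Tsimring and Vinokur \cite{atv} described this sequence with the order
parameter model of Ref.~\cite{ta}. They found numerically that the tension of
the interface changes sign, after which undulations grow into a labyrinth. They
suggested that coupling to the layer density might stop the growth. Blair
{\it et al.} \cite{blair} saw no saturation in simulations with this coupling,
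and argued by power counting that local nonlinearities cannot saturate a nearly
flat interface. They obtained decorations numerically by adding a nonlocal
feedback on the driving, and this is the explanation given in the review
\cite{rmp}. A contour equation valid near the onset was derived in
Refs.~\cite{gomila,pr} and applied to closed fronts. In the Swift-Hohenberg
limit, interfaces have been constructed by minimization \cite{kinks}. The
constructions known to us need an energy bounded from below, which excludes
negative tension.

In this Letter we first prove that the interface exists and that its tension
changes sign, for any positive dispersion, close to the period-doubling line. No
numerical input is used. We then show that near the onset periodic decorations
of any amplitude, including overhanging ones, are unstable. For an elastic rod
the instability of multiple buckling is known from energy arguments
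\cite{elastica}. Our proof uses only symmetry, so it covers the nonvariational
model, and it extends to the model with the density field. Finally, we show that
in the Swift-Hohenberg limit the feedback of Ref.~\cite{blair} leaves a
decorated interface under compression, so that it buckles as a whole. The
results on decorations are exact consequences of the contour equation. That
equation is an asymptotic expansion, whose remainder we do not estimate.

The complex amplitude $\psi$ of the subharmonic oscillations obeys \cite{atv}
\begin{equation}
\partial_t\psi=\gamma\psi^*-(1-i\omega)\psi+(1+ib)\nabla^2\psi-|\psi|^2\psi ,
\label{pgl}
\end{equation}
where $\gamma$ is the driving, $\omega$ the detuning and $b>0$ the dispersion.
With $s=\sqrt{\gamma^2-\omega^2}$, $\gamma e^{2i\varphi}=s+i\omega$ and
$\psi=(A+iB)e^{i\varphi}$, it becomes
\begin{align*}
\partial_tA&=(s-1)A-2\omega B-|\psi|^2A+\nabla^2(A-bB),\\
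\partial_tB&=-(s+1)B-|\psi|^2B+\nabla^2(B+bA).
\end{align*}
For $\epsilon=s-1>0$ there are two flat states, $A=\pm\sqrt\epsilon$, $B=0$. We
introduce
\begin{equation}
\nu=\sqrt{\frac{2\epsilon}{1+b^2}},\qquad
\delta=(\omega b-1)\sqrt{\frac{2}{(1+b^2)\epsilon}},
\label{delta}
\end{equation}
set $A=\sqrt\epsilon\,a$, $B=b\nu\sqrt\epsilon\,w/2$, and measure lengths in
units of $\nu^{-1/2}$ and time in units of $1/\epsilon$. Using the equation for
$B$ to remove $\nabla^2A$ from the equation for $A$, we obtain without
approximation
\begin{equation}
\begin{split}
\partial_ta&=(1-I)a-\delta w-\nabla^2w+\nu Z/2,\\
\nabla^2a&=w-\nu\nabla^2w/2+\epsilon Z/2,
\end{split}
\label{exact}
\end{equation}
where $I=a^2+b^2\nu^2w^2/4$ and $Z=\partial_tw+(1+I)w$. At $\nu=0$ this is the
Swift-Hohenberg equation (SHE)
\begin{equation}
\partial_ta=a-a^3-\delta\nabla^2a-\nabla^4a .
\label{she}
\end{equation}
In Refs.~\cite{atv,blair}, $b^2$ stands in place of $1+b^2$ in the definition of
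$\delta$. As a check, the exact stability boundary of the flat states is
$(\omega b+1-2s)^2=4(1+b^2)s(s-1)$. With Eq.~(\ref{delta}) it tends to
$\delta^2=8$ as $s\to1$, as the SHE requires.

We begin with the interface of the SHE. An odd profile $a=1+u$, with
$u\in H^2(0,\infty)$ and $a(0)=0$, has the energy
\begin{equation}
E=\int_0^\infty\left[a''^2-\delta a'^2+\tfrac12(1-a^2)^2\right]dx .
\label{energy}
\end{equation}
If one interface has negative energy, repeating it drives $E$ to $-\infty$. We
therefore minimize under the constraint $a\ge0$, and show afterwards that the
constraint is inactive. Let $m=1/\sqrt2$, $\delta\le5m/3=1.178\ldots$ and
$c=\sqrt{2m-\delta}$. Completing the square, a usual step for such functionals
\cite{kinks}, we write the integrand as
\begin{equation}
\begin{gathered}
(u''+cu'+mu)^2+\tfrac12u^2a(2+a)-Q',\\
Q=cu'^2+2muu'+cmu^2 .
\end{gathered}
\label{square}
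\end{equation}
The energy of a segment thus satisfies $E(x_1,x_2)\ge Q(x_1)-Q(x_2)$, and a
second inequality follows on reversing $x$. Minimizing over $u'(0)$ gives
\begin{equation}
E\ge Q(0)\ge m(m-\delta)/c .
\label{lower}
\end{equation}
A bound on $E$ bounds $u'(0)$ and the $L^2$ norm of $u''+cu'+mu$. This is the
operator of a damped oscillator, so $u$ is bounded in $H^2$. The integrals of
the first two terms of (\ref{square}), and $Q(0)$, are weakly lower
semicontinuous. Hence the constrained minimum $E_0(\delta)$ is attained.

For an upper bound we take the admissible profile
\[
u=-e^{-3z/5}\left(\cos\tfrac45z-\tfrac14\sin\tfrac45z\right),\qquad
z=\sqrt{1.3}\,x .
\]
The integrals of $u_z^2$, $u_{zz}^2$, $u^2$, $u^3$, $u^4$ over $z>0$ are,
respectively,
\[
\tfrac{41}{60},\quad\tfrac{401}{1500},\quad\tfrac{29}{60},\quad
-\tfrac{466}{1455},\quad\tfrac{2141}{8320}.
\]
The potential in (\ref{energy}) is $2u^2+2u^3+u^4/2$, so this profile has
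$E=\frac{41}{60}\sqrt{1.3}\,(1.0205\ldots-\delta)$. As a minimum of decreasing
linear functions, $E_0(\delta)$ is concave and strictly decreasing. By
(\ref{lower}) and the trial profile it has exactly one zero $\delta_{\rm th}$,
and
\begin{equation}
0.707<\delta_{\rm th}<1.021 .
\label{bounds}
\end{equation}
The upper bound is within $1\%$ of the numerical value $1.011$ \cite{atv}.

Suppose that a minimizer touches the constraint, $a(x_1)=a'(x_1)=0$ at some
$x_1>0$. The segment $(0,x_1)$ can be deleted, so $E(0,x_1)\le0$. On this
segment $a$ can also be multiplied by any constant close to one. Stationarity
with respect to that constant gives $E(0,x_1)=\frac12\int_0^{x_1}(1-a^4)dx$.
Therefore $u>0$ on some interval $(x_2,x_3)\subset(0,x_1)$, with $u=0$ at its
ends. There the potential exceeds $2u^2$, and
$\int(u''^2/2+2u^2)\ge-2\int uu''=2\int u'^2$. Since $u'$ vanishes inside the
interval,
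\begin{align*}
E(x_2,x_3)&\ge\int\left[\tfrac12u''^2+(2-\delta)u'^2\right]dx\\
&\ge\sqrt{1-\delta/2}\,\left[u'(x_2)^2+u'(x_3)^2\right].
\end{align*}
For $\delta\ge1$ the square root exceeds $c$. From (\ref{square}) we also have
$E(0,x_2)\ge Q(0)-cu'(x_2)^2$ and $E(x_3,x_1)\ge cm-cu'(x_3)^2$. The three
inequalities add up to
\begin{equation}
E(0,x_1)\ge m(3m-2\delta)/c .
\label{contact}
\end{equation}
For $1\le\delta<3m/2$ this contradicts $E(0,x_1)\le0$. The same is true for
$\delta<1$, because lowering $\delta$ raises the energy of a given segment. For
$3m/2\le\delta\le5m/3$ we add $E(x_1,\infty)\ge cm$ and get
$E_0\ge m(5m-3\delta)/c\ge0$. This contradicts (\ref{bounds}), since
$3m/2>1.06$.

Thus $a>0$ for $x>0$, where it solves the stationary SHE and has the first
integral
\begin{equation}
2a'a'''-a''^2+\delta a'^2+\tfrac12(1-a^2)^2=0 .
\label{first}
\end{equation}
A variation $\zeta$ with $\zeta(0)=0$ changes $E$ by $-2a''(0)\zeta'(0)$. If
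$a'(0)=0$, then (\ref{first}) and $a\ge0$ give $a''(0)>0$, and a nonnegative
$\zeta$ lowers the energy. So $a'(0)>0$, all small variations are admissible,
and $a''(0)=0$. The odd continuation of $a$ is therefore an interface.

Perturbations $\zeta(x)e^{\lambda t+iky}$ of this interface obey
\[
-\lambda\zeta=\hat H\zeta-k^2(2\zeta''+\delta\zeta)+k^4\zeta ,
\]
where $\hat H=\partial_x^4+\delta\partial_x^2-1+3a^2$. The solutions of
$\hat H\zeta=0$ decaying at $+\infty$ form a two-dimensional space which
contains $a'$. So there is at most one odd zero mode. If there were a second
even one, a combination with $a'$ would have
$\zeta(0)=\zeta'(0)=\zeta'''(0)=0$. On $x>0$ it would annul, and hence minimize,
the nonnegative second variation of $E$. The natural boundary condition
$\zeta''(0)=0$ would then force $\zeta\equiv0$. The translation mode is thus
simple among even functions, and $\lambda=-\sigma k^2+O(k^4)$ with
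\begin{equation}
\sigma\int_{-\infty}^{\infty}a'^2dx
=\int_{-\infty}^{\infty}(2a''^2-\delta a'^2)\,dx=E_0(\delta).
\label{sigma}
\end{equation}
The last equality follows by integrating (\ref{first}).

We now return to Eqs.~(\ref{exact}). The minimizers form a weakly compact set,
so we can choose one, $a_0$, with the largest slope at $x=0$. The stationary
equations define an analytic map of $\nu$ and of odd $H^2$ deviations from
$(a_0,a_0'')$ into odd $L^2$ functions. Its derivative at $\nu=0$ is a Fredholm
operator of index zero, because $k^4-\delta k^2+2>0$. If $\hat H$ has no odd
zero mode, the implicit function theorem gives an interface for small $\nu$.

If there is such a mode $\chi$, we replace the left side of the first equation
by $g\chi$ and prescribe $\tau=\int(a-a_0)\chi\,dx$. The same theorem then gives
an analytic function $g(\tau,\nu)$, whose zeros are interfaces. At $\nu=0$ one
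has $g=-dE/d\tau$, and $E$ is minimal at $\tau=0$. If $E$ were constant, a curve
of distinct minimizers would pass through $a_0$. By (\ref{first}) a minimizer is
determined by its slope, so the slope would be strictly monotonic along the
curve, contrary to the choice of $a_0$. Hence $g(\tau,0)$ changes sign at
$\tau=0$, and a zero survives for small $\nu$.

In both cases the interface tends to $a_0$ as $\nu\to0$. The linearization of
(\ref{exact}) is analytic in $\lambda$ and $k^2$, and converges in norm as a map
from $H^2$ to $L^2$. The simple even eigenvalue $\lambda(k^2)$ therefore
converges together with its derivative, while $\lambda(0)=0$ by translation
invariance. We conclude that {\it for every $b>0$ and $\delta\le5/\sqrt{18}$,
Eq.~(\ref{pgl}) has a stationary interface for all sufficiently small $s-1>0$.
Its tension is positive if $\delta<\delta_{\rm th}$, and it is transversely
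unstable if $\delta>\delta_{\rm th}$.} The neutral curve leaves the point $s=1$,
$\omega b=1$ as
\begin{equation}
s-1\simeq\frac{2(\omega b-1)^2}{\delta_{\rm th}^2(1+b^2)},\qquad\omega b>1 .
\label{neutral}
\end{equation}

Next we consider the nonlinear stage near any point of the neutral curve,
without assuming that $s$ is close to one. Let ${\bf R}=(X,Y)$ be the interface,
$\xi$ its arclength, ${\bf t}=(\cos\theta,\sin\theta)$ the tangent,
${\bf n}=(-\sin\theta,\cos\theta)$ the normal and $\kappa=\theta'$ the
curvature. Primes now denote $\partial_\xi$. The contour equation
\cite{gomila,pr} holds for any isotropic reaction-diffusion system with an odd
nonlinearity, provided that translation is the only undamped mode of its
one-dimensional interface. One takes
$\kappa\sim\partial_\xi\sim|\sigma|^{1/2}$, with $\theta$ unrestricted, and
expands the profile in powers of $|\sigma|^{1/2}$. The first-order problem is
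solvable because the tension vanishes at the onset, and the second-order problem
by parity. Solvability at third order gives the normal velocity
\begin{equation}
v_n=\sigma\kappa-K(\kappa''+r\kappa^3).
\label{contour}
\end{equation}
Different parts of the interface must stay many interface widths apart. A
straight interface has $\lambda=-\sigma k^2-Kk^4$. We take $K>0$, which is the
long-wave onset found numerically in Refs.~\cite{atv,blair,gomila}. In the SHE,
Eq.~(\ref{contour}) is the gradient flow of $\int(\sigma+K\kappa^2/2)d\xi$, and
$r=1/2$. In general there is no such functional, and we allow any $r$ and
$\sigma$.

On a stationary interface $\kappa''+\mu\kappa+r\kappa^3=0$, with
$\mu=-\sigma/K$. Consider a periodic interface which is not straight. Its
curvature vanishes somewhere between a crest and a trough, say at $\xi=0$. By
uniqueness for this differential equation, $\kappa$ is odd about each zero and
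even about each extremum. If $\ell$ is the next zero, then
$\kappa(\xi+\ell)=-\kappa(\xi)$. We choose the axes so that ${\bf R}(0)=0$ and
$\theta(\ell/2)=0$. The shift $\xi\to\xi+\ell$ then acts as a glide reflection,
\begin{equation}
\theta\to-\theta,\qquad Y\to-Y,\qquad X\to X+\Lambda/2,
\label{glide}
\end{equation}
where $\Lambda$ is the wavelength.

A normal displacement $\phi$ changes $\kappa$ by $\phi''+\kappa^2\phi$ and
multiplies $d\xi$ by $1-\kappa\phi$. The linearization of (\ref{contour}) is
therefore $\lambda\phi=\hat M\phi$, where
\begin{equation}
\begin{split}
-\hat M\phi/K={}&(\partial_\xi^2+\mu+3r\kappa^2)(\phi''+\kappa^2\phi)\\
&+(\kappa\kappa'\phi)'+\kappa\kappa''\phi .
\end{split}
\label{lin}
\end{equation}
The coefficients have period $\ell$, so we look for Bloch modes,
$\phi(\xi+\ell)=e^{ip}\phi(\xi)$. Let $U(\lambda)$ be the $4\times4$ matrix
which advances the solutions by $\ell$. The eigenvalues are the zeros of
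\begin{equation}
\Delta(\lambda,p)=e^{-2ip}\det\left[e^{ip}-U(\lambda)\right],
\label{evans}
\end{equation}
with the same multiplicities \cite{gardner}. Since (\ref{lin}) contains no third
derivative, $\det U=1$. Since it is invariant under $\xi\to-\xi$, $U$ is similar
to its inverse. The characteristic polynomial of $U$ is thus palindromic, and
$\Delta$ is real for real $\lambda$. As is usual with such functions \cite{oz},
we compare its signs at $\lambda=0$ and at large $\lambda$.

Here symmetry determines $\Delta(0,p)$ completely. The two translations and the
rotation of the plane give three solutions of $\hat M\phi=0$,
\[
\phi_1=\cos\theta,\quad\phi_2=\sin\theta,\quad
\phi_3=X\cos\theta+Y\sin\theta .
\]
They are independent, because only a line or a circle can slide along itself.
Under (\ref{glide}),
\[
\phi_1\to\phi_1,\quad\phi_2\to-\phi_2,\quad
\phi_3\to\phi_3+\tfrac12\Lambda\phi_1 .
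\]
Three eigenvalues of $U(0)$ are therefore $1$, $-1$, $1$. The condition
$\det U=1$ makes the fourth one $-1$. Consequently
\begin{equation}
\Delta(0,p)=-4\sin^2p ,
\label{key}
\end{equation}
whatever the amplitude and the coefficients.

To find the sign at large $\lambda$, we switch off continuously all terms of
(\ref{lin}) except the fourth derivative. During this deformation $\Delta$ stays
real. It cannot vanish at large $\lambda$, because integration by parts gives
\[
{\rm Re}\langle\phi,\hat M\phi\rangle\le
-K\|\phi''\|^2+C\|\phi\|\left(\|\phi''\|+\|\phi\|\right)
\]
with a fixed constant $C$, which bounds the eigenvalues from above. At the end
of the deformation $U$ has the eigenvalues $e^{(\pm1\pm i)l}$, with
$l=\ell(\lambda/4K)^{1/4}$, and $\Delta=4|\cos p-\cosh(l+il)|^2>0$.

Comparison with (\ref{key}) shows that {\it for every $0<|p|<\pi$ a stationary
decorated interface has an odd number of positive eigenvalues.} A periodic cell
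containing $N$ waves admits $p=\pm\pi j/N$ with $j=1,\dots,N-1$, so there are at
least $2N-2$ growing modes. In particular, a long decorated interface is always
unstable to doubling of its wavelength, $p=\pi/2$.

In the SHE limit even a single wave is unstable. For $r=1/2$ the operator
$\hat M$ is self-adjoint. The stationary equation gives
$(\partial_\xi^2+\mu+\frac32\kappa^2)\kappa=\kappa^3$ and
$3\int\kappa^2\kappa'^2=\int(\mu\kappa^4+\kappa^6/2)$, so that over one
wavelength
\[
\int\kappa\hat M\kappa\,d\xi
=K\int\left(\tfrac73\mu\kappa^4+\tfrac16\kappa^6\right)d\xi>0
\]
for $\sigma\le0$. Once the straight interface in a cell is unstable,
Eq.~(\ref{contour}) then has no stable stationary interface spanning that cell.

We turn to the proposed mechanisms of saturation. The full model \cite{ta} adds
the term $-\rho\psi$ to the right side of Eq.~(\ref{pgl}). The density $\rho>0$
obeys
\begin{equation}
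\partial_t\rho=\beta\nabla\cdot(\rho\nabla\Xi),\qquad
\Xi=\ln\rho+\eta|\psi|^2 ,
\label{mass}
\end{equation}
where $\beta>0$ is the diffusivity and $\eta$ measures the drift of grains. Let
the cell be periodic along the interface, with no flux through its distant side
walls. In a stationary state, multiplying (\ref{mass}) by $\Xi$ and integrating
shows that $\Xi$ is constant, so $\rho=\rho_0e^{-\eta|\psi|^2}$. Substituting
this relation with fixed $\rho_0$ gives a local isotropic model with an odd
nonlinearity. Denote its linearization by $\hat L$. Near a long-wave onset the
slow modes of $\hat L$ obey (\ref{lin}) with renormalized coefficients, and the
other modes decay. In each Bloch sector $0<p<\pi$, therefore, $\hat L$ is
invertible and has an odd number $n$ of positive eigenvalues.

This property implies instability for any $\beta$, however slowly the density
relaxes. Write ${\bf u}=(A,B)$, and let ${\bf u}_1$, $\Xi_1$ be the
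perturbations. The full linear problem is
\[
\lambda{\bf u}_1=\hat L{\bf u}_1-\rho\,{\bf u}\,\Xi_1,\qquad
(\lambda+\hat P)\Xi_1=2\eta\lambda\,{\bf u}\cdot{\bf u}_1,
\]
where $\hat P=-\beta\rho^{-1}\nabla\cdot\rho\nabla$ is self-adjoint with weight
$\rho$. Over one wavelength $\Xi_1$ is multiplied by $e^{2ip}\ne1$. Constants
are thus excluded, and $\hat P$ is strictly positive. Eliminating $\Xi_1$, we
obtain
\begin{equation}
\begin{gathered}
\left[\lambda-\hat L+\hat J(\lambda)\right]{\bf u}_1=0,\\
\hat J(\lambda){\bf u}_1=2\eta\rho\,{\bf u}\,
\lambda(\lambda+\hat P)^{-1}({\bf u}\cdot{\bf u}_1).
\end{gathered}
\label{pencil}
\end{equation}
The operator $\hat J$ is bounded uniformly for $\lambda\ge0$, and $\hat J(0)=0$.
All the operators commute with reflection in a crest followed by complex
conjugation, so we may work in the real space of perturbations fixed by this
operation.

Take a large $\lambda_0$. The operator
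$(\lambda_0-\hat L)^{-1}[\lambda-\hat L+\hat J(\lambda)]$ is the identity plus a
compact operator. At $\lambda=\lambda_0$ it is close to the identity, and its
Leray-Schauder index (the sign of its determinant) is $+1$. At $\lambda=0$ the
index is $(-1)^n=-1$. Hence (\ref{pencil}) has a nontrivial solution at some
$\lambda$ between $0$ and $\lambda_0$. {\it Mass conservation leaves a growing
mode in every sector.}

The same conclusion holds if $\gamma$, or any other parameter, responds to
averages of the fields over the cell, for instance to the total length of the
interface. A stationary state then solves the local model with shifted
parameters. A mode with $e^{2ip}\ne1$ changes no such average at linear order,
so its growth rate is unaffected.

The feedback of Ref.~\cite{blair} has a finite range and needs a separate
argument. It increases $\gamma$ by the convolution of $|\nabla\psi|^2$ with a
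Gaussian. A range comparable to the interface width only renormalizes the
coefficients of (\ref{contour}). For a longer range $|\nabla\psi|^2$ acts as a
line source. Raising $\gamma$ lowers $\delta$ and raises $E_0$, so in the SHE
limit the tension becomes
\[
\sigma({\bf x})=\sigma_0+\int G(|{\bf x}-{\bf R}(\xi)|)\,d\xi .
\]
We allow any smooth, rapidly decaying kernel $G(d)$ with $W=-G_d/d>0$, which
includes Gaussians of any range and strength. Varying
$\int(\sigma+K\kappa^2/2)d\xi$ at fixed $\sigma({\bf x})$ gives
\begin{equation}
v_n=\sigma\kappa-{\bf n}\cdot\nabla\sigma-K(\kappa''+\kappa^3/2).
\label{nonlocal}
\end{equation}
This is the gradient flow of
$\int(\sigma_0+K\kappa^2/2)d\xi+\frac12\iint G\,d\xi_1d\xi_2$, so its
linearization $\hat M$ is again self-adjoint.

We cut the interface at $\xi$ and introduce the force and the torque transmitted
across the cut,
\begin{align*}
{\bf T}&=(\sigma-\tfrac12K\kappa^2){\bf t}-K\kappa'{\bf n}
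-\iint W\,({\bf R}_2-{\bf R}_1),\\
\Omega&=K\kappa-\iint W\,({\bf R}_1-{\bf R})\times({\bf R}_2-{\bf R}).
\end{align*}
Here ${\bf R}_j={\bf R}(\xi_j)$, the argument of $W$ is
$|{\bf R}_2-{\bf R}_1|$, and the integrals run over $\xi_1<\xi<\xi_2$. The
derivative of the first double integral is $\nabla\sigma$. The integrand of the
second vanishes at $\xi_1=\xi$ and at $\xi_2=\xi$. Differentiation therefore
yields, for any curve,
\begin{equation}
{\bf T}'=v_n{\bf n},\qquad\Omega'={\bf T}\times{\bf t}.
\label{balance}
\end{equation}
On a stationary interface periodic along $X$, ${\bf T}$ is constant. Periodicity
of $\Omega$ requires ${\bf T}=(T,0)$, and then $\Omega=TY+{\rm const}$.

Suppose that the normal at the highest point of the interface separates its left
part from its right part, and likewise at the lowest point. This holds for every
single-valued profile $Y(X)$. It also holds for every wave without
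self-intersections which is mirror symmetric about these normals. At the highest
point $\kappa\le0$, the vector ${\bf R}_1-{\bf R}$ points down and to the left,
and ${\bf R}_2-{\bf R}$ points down and to the right. Their cross product is
nonnegative and not identically zero, so $\Omega<0$. At the lowest point all
these signs are reversed, and $\Omega>0$. It follows that $T<0$.

This compression makes the interface buckle. Take the displacement
${\bf d}=(-Yh_X,h)$ with $h=\cos kX$ and small $k$, and put
$\phi={\bf d}\cdot{\bf n}$. Near each point ${\bf d}$ is, up to $O(k^2)$, a
translation combined with a rotation by the angle $h_X$. Thus
${\bf d}'=h_X{\bf n}+O(k^2)$, and the force changes by
${\bf T}_1=(0,Th_X)+O(k^2)$. By (\ref{balance}),
${\bf n}\,\hat M\phi={\bf T}_1'$. Integrating by parts over a cell of length
$L=2\pi/k$, which contains many decorations, we find
\begin{equation}
\frac1L\int\phi\hat M\phi\,d\xi
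=-\frac1L\int{\bf d}'\cdot{\bf T}_1\,d\xi
=-\frac{Tk^2}{2}+O(k^3).
\label{buckle}
\end{equation}
The right side is positive for small $k$, so $\hat M$ has a positive eigenvalue.
{\it For any range and strength of the feedback, every such decorated solution
of Eq.~(\ref{nonlocal}) is unstable in a sufficiently long cell.}

The equivalence of the two domains is essential for these results. Additional
subharmonic forcing breaks it and adds a constant $v$ to the normal velocity
\cite{atv}. For $\sigma<0$ and $|\sigma|^{3/2}K^{-1/2}\ll|v|\ll1$, the slopes
are of order $|\sigma|^{3/2}K^{-1/2}/|v|$, and the contour equation reduces in
the usual way to the Kuramoto-Sivashinsky equation
\[
\partial_tY=v+\tfrac12vY_X^2-|\sigma|Y_{XX}-KY_{XXXX}.
\]
Its periodic solutions are known numerically to be stable for wavenumbers
between about $0.77$ and $0.84$ times $\sqrt{|\sigma|/K}$ \cite{ks}. A drifting
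interface can therefore carry stable decorations, with an amplitude proportional
to $|\sigma/v|$.

To summarize, we have proved that the parametric Ginzburg-Landau equation has an
interface whose tension changes sign along the curve (\ref{neutral}). Near a
long-wave onset this instability cannot end in a stationary periodic decoration.
The obstruction is the identity (\ref{key}), which follows from symmetry and
survives mass conservation and global feedback. In the Swift-Hohenberg limit the
feedback of finite range fails as well. The decorations simulated in
Ref.~\cite{blair} were obtained at $s\approx1.4$, in a cell four times as long
as the range of the feedback, so our results do not contradict those runs
directly. They do suggest repeating them in longer cells. The decorations seen
in experiments must owe their stability to something outside the present
assumptions. Candidates are an onset at a finite wavenumber, contact between
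neighboring folds, a nonvariational feedback of finite range, and the limited
size of the container.

\end{document}
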